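# Orthogonal bundles, diagonal forms and theta functions

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $C$ be a smooth connected projective complex curve of genus $g\ge 2$, and let $r\ge 3$. We write $J$ for the Jacobian of $C$, and $\Theta$ for the canonical theta divisor in the variety $J^{g-1}$ of line bundles of degree $g-1$. A general vector bundle $E$ of rank $r$ and trivial determinant defines a divisor
$$\Theta_E=\{L\in J^{g-1}\mid H^0(C,E\otimes L)\neq 0\}$$
in $|r\Theta|$. The involution $\iota:L\mapsto K_C\otimes L^{-1}$ has two eigenspaces in $|r\Theta|$: the even one $|r\Theta|^+$, which contains $r\Theta$, and the odd one $|r\Theta|^-$.

The moduli space $\mathcal M_{SO_r}$ of semi-stable $SO_r$-bundles has two components: $\mathcal M^+_{SO_r}$, which contains the trivial bundle, and $\mathcal M^-_{SO_r}$. Let $\mathcal L$ be the determinant bundle, pulled back from $\mathcal M_{SL_r}$. Its restrictions $\mathcal L^\pm$ define rational maps $\varphi^\pm:\mathcal M^\pm_{SO_r}\dashrightarrow|\mathcal L^\pm|^*$. We give a direct proof of the following result of Beauville [B].

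**Theorem.**— *The rule $E\mapsto\Theta_E$ defines rational maps $\theta^\pm:\mathcal M^\pm_{SO_r}\dashrightarrow|r\Theta|^\pm$, and there are canonical isomorphisms $|\mathcal L^\pm|^*\xrightarrow{\sim}|r\Theta|^\pm$ carrying $\varphi^\pm$ to $\theta^\pm$.*

The difficult point is the inequality $h^0(\mathcal M_{SO_r},\mathcal L)\le r^g$. The proof in [B], the only one we know of, obtains it from the Verlinde formula for non-simply connected groups [AMW] and the trigonometric identities of [O-W], in four separate cases. Beauville asks there for a more direct argument, along the lines of the one for $SL_r$ in [BNR].

Our proof treats all $r$ and both components together, and uses no form of the Verlinde formula. By linear interpolation on $\mathbf P^1$, we extend a section of $\mathcal L$ to bundles whose quadratic form has certain simple zeros and poles (§2). These include sums of line bundles with a diagonal form. Varying two summands at a time, which is a question about a Prym variety (§3), we find that the value on such a sum does not depend on the form. It is therefore a classical theta function on $J^{r-1}$, and the Gram–Schmidt process shows that this function determines the original section (§4). Apart from generalities on moduli spaces and abelian varieties, we need only the irreducibility of the representation of a theta group and Hartogs' theorem on separate analyticity.

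Lemma 1.3, and its use for direct images of line bundles, are taken from [BNR]; see [Ze] for an adaptation of that method to anti-invariant bundles. The link between rank 2 quadratic bundles and Prym varieties goes back to Mumford. The modifications of §2 are a variant of the orthogonal Hecke transformations of [B-G]. Two facts from representation theory suggested the argument, though neither is used. One is the conformal embedding of $\mathfrak{so}_r$ in $\mathfrak{sl}_r$. The other is the Frenkel–Kac principle that level one sections for $SL_r$ are determined on the maximal torus (see [Zh] for its geometric form).

## 1. The moduli space $\mathcal M_{SO_r}$

(1.1) An *oriented bundle* of determinant $\delta$ is a vector bundle $G$ on $C$ with an isomorphism $\det G\cong\delta$. Put
$$\lambda(G)=\det H^0(G)\otimes\det H^1(G)^{-1}.$$
A *theta function* on a stack of oriented bundles is a section $t$ of $\lambda^{-1}$. Thus $t(G)$ is a linear form on $\lambda(G)$, compatible with isomorphisms and algebraic in families.

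For example, let $L$ be a line bundle such that $\chi(G\otimes L)=0$. The determinant of $R\Gamma(G\otimes L)$ is a linear form on $\lambda(G\otimes L)$, which is zero exactly when $H^0(G\otimes L)\ne0$. Once a divisor representing $L$ is chosen, the orientation identifies $\lambda(G\otimes L)$ with $\lambda(G)$ tensored by a fixed line. We get a theta function $t_L$, defined up to a scalar.

Put $H=H^0(J^{g-1},\mathcal O(r\Theta))$. For $SL_r$-bundles, the $t_L$ form a section of $\mathcal L\boxtimes\mathcal O(r\Theta)$ on $\mathcal M_{SL_r}\times J^{g-1}$; this is how the map $E\mapsto\Theta_E$ is defined ([BNR], [D-N]). The corresponding linear map $u\mapsto t_u$ on $H^*$ takes evaluation at $L$ to $t_L$. Every $t_u$ is a linear combination of the $t_L$, hence is a theta function on all $SL_r$-bundles. By restriction we obtain
$$\theta^*:H^*\longrightarrow H^0(\mathcal M_{SO_r},\mathcal L).$$

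(1.2) Let $V$ be the space of theta functions on the stack of all $SO_r$-bundles. This stack is smooth. Its unstable Harder–Narasimhan stratum of type $\mu$ has codimension $\sum(\alpha(\mu)+g-1)$, the sum being over the roots $\alpha$ with $\alpha(\mu)>0$ ([A-B], §10). This integer exceeds $g-1$, so it is at least $2$. Sections over the semi-stable locus therefore extend, and we have an injection
$$H^0(\mathcal M_{SO_r},\mathcal L)\hookrightarrow V.$$

We will use the following lemma twice. Let $X$ be an abelian variety, $\Xi$ an effective divisor defining a principal polarization, and $Z$ an abelian subvariety. The kernel $Y$ of $X\cong\hat X\to\hat Z$ is the *complementary* abelian subvariety. Recall from [B-L], 12.1, that this relation is symmetric, that the sum $m:Y\times Z\to X$ is an isogeny, and that $m^*\mathcal O(\Xi)\cong\mathcal O_Y(\Xi)\boxtimes\mathcal O_Z(\Xi)$. The group of translations of $Y$ preserving $\mathcal O_Y(\Xi)$ is $Y\cap Z$.

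**Lemma 1.3** ([BNR], Prop. 2.4).— *An equation $\xi$ of $m^*\Xi$ induces an isomorphism $H^0(\mathcal O_Z(\Xi))^*\to H^0(\mathcal O_Y(\Xi))$. In particular the sections $\xi(\cdot,z)$, for $z\in Z$, span $H^0(\mathcal O_Y(\Xi))$.*

*Proof*: The image is the span of the $\xi(\cdot,z)$, and is nonzero because $m$ is onto. Translations by $Y\cap Z$ permute the divisors of these sections, so the image is stable under the theta group of $\mathcal O_Y(\Xi)$. The theta group of an ample line bundle acts irreducibly on its sections ([M1], §1), so our map is surjective. By symmetry its transpose is surjective too. ∎

(1.4) Let $A\cong J^{r-1}$ be the kernel of the sum map $J^r\to J$. It carries a family of $SL_r$-bundles $N_1\oplus\dots\oplus N_r$: take Poincaré bundles for the first $r-1$ summands, and the inverse of their product for the last. In $J^r$, with the product polarization, $A$ is complementary to the diagonal. The section $t_L(N_1\oplus\dots\oplus N_r)$ on $A\times J^{g-1}$ is the product of the equations of the divisors $\{N_i\otimes L\in\Theta\}$. By Lemma 1.3, *the map $u\mapsto t_u|_A$ is an isomorphism of $H^*$ onto $H^0(A,\lambda^{-1})$.*

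The following statement will be proved in §§2–4.

**Proposition 1.5.**— *There is an injective linear map $\rho:V\to H^0(A,\lambda^{-1})$ such that $\rho(s)=t|_A$ whenever $s$ is the restriction of a theta function $t$ on $SL_r$-bundles.*

*Proof of the Theorem*: By (1.4) the composition
$$H^*\xrightarrow{\ \theta^*\ }H^0(\mathcal M_{SO_r},\mathcal L)\hookrightarrow V\xrightarrow{\ \rho\ }H^0(A,\lambda^{-1})$$
is bijective. The last two arrows are injective, so $\theta^*$ is bijective. Its transpose
$$H^0(\mathcal L^+)^*\oplus H^0(\mathcal L^-)^*\xrightarrow{\ \sim\ }H$$
takes evaluation at $E$ to an equation of $\Theta_E$ (to zero if $\Theta_E=J^{g-1}$). Let $U^\pm$ be the images of the two summands. It remains to show that they are the eigenspaces $H^\pm$ of $\iota$.

For $E$ orthogonal, Serre duality gives $\iota^*\Theta_E=\Theta_{E^*}=\Theta_E$. Since $\mathcal M^+_{SO_r}$ and $\mathcal M^-_{SO_r}$ are irreducible [R], each of $U^+,U^-$ lies in a single eigenspace. Both eigenspaces are nonzero, because $r\Theta$ is very ample and $\iota\neq\mathrm{id}$. As $H=U^+\oplus U^-$, we get $\{U^+,U^-\}=\{H^+,H^-\}$. The trivial bundle has divisor $r\Theta$, so $U^+=H^+$. ∎

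## 2. Quadratic bundles with nodes

(2.1) A *quadratic bundle* is an oriented bundle $G$ with a non-degenerate quadratic form $q$ on its generic fibre. If $G$ has determinant $\delta$, the discriminant of $q$ is a rational section of $\delta^{-2}$. We denote by $G^\sharp$ the dual lattice, that is, the sheaf of rational sections of $G$ whose pairing with $G$ is regular.

Let $z$ be a local coordinate at $x\in C$. We say that $G$ has *type* $\langle a_1,\dots,a_n\rangle$ at $x$ if $q=\sum a_iX_i^2$ in some basis $(e_i)$ of the completed stalk. The point $x$ is *ordinary* if the type is $\langle1,\dots,1\rangle$, and is a *node* if the type is $\langle z,z^{-1},1,\dots,1\rangle$.

Let $S$ be a set of nodes of $G$. Define $G_0\subset G\subset G_1$ to be $G\cap G^\sharp$ and $G+G^\sharp$ near $S$, and $G$ elsewhere. Then
$$G_1/G_0=\bigoplus_{x\in S}W_x,$$
where $W_x$ is a plane with basis $(z^{-1}e_1,e_2)$. The form $zq$ induces on $W_x$ the form $X^2+Y^2$.

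A point $\ell=(\ell_x)$ of
$$\Pi_S(G)=\prod_{x\in S}\mathbf P(W_x)$$
is a choice of a line in each $W_x$. It defines a bundle $G_\ell$ between $G_0$ and $G_1$, and $G$ is one of these bundles. Since $\det G_\ell=(\det G_0)(S)=\det G$, the $G_\ell$ form a family of oriented bundles, all carrying the form $q$.

If $\ell_x$ is isotropic, then $q$ is regular on $G_\ell$ at $x$, with unit discriminant; so $x$ is ordinary for $G_\ell$. If $\ell_x$ is not isotropic, a constant rotation of the pair $(z^{-1}e_1,e_2)$ brings us back to the case $\ell_x=\mathbf Ce_2$. Then $x$ is a node of $G_\ell$, with the same lattices $G_0,G_1$ near $x$. The $2^{|S|}$ bundles $G_\ell$ for which every $\ell_x$ is isotropic are the *resolutions* of $G$ along $S$.

(2.2) The exact sequence $0\to G_0\to G_\ell\to\bigoplus\ell_x\to0$ gives $\lambda(G_\ell)\cong\lambda(G_0)\otimes\bigotimes\ell_x$. Hence
$$\lambda^{-1}\cong\mathcal O(1,\dots,1)\quad\text{on }\Pi_S(G).$$
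Call *grid* a subset of $\Pi_S(G)$ which is a product of two-point subsets of the factors. The resolutions form a grid. Evaluation at two distinct points is an isomorphism on $H^0(\mathbf P^1,\mathcal O(1))$, so by the Künneth formula:

*Any set of values on a grid is taken by exactly one section of $\lambda^{-1}$ on $\Pi_S(G)$.*

(2.3) Call a quadratic bundle $G$ *nodal* if it has rank $r$, determinant $\mathcal O_C$ and discriminant $1$, and if each point of $C$ is ordinary or a node. A nodal bundle without nodes is the same thing as an $SO_r$-bundle. We write $\Pi(G)$ for $\Pi_S(G)$ when $S$ is the set of all nodes.

Let $s\in V$. By (2.2) there is a unique section $s_G$ of $\lambda^{-1}$ on $\Pi(G)$ which agrees with $s$ at the resolutions. We define
$$\tilde s(G)\in\lambda(G)^{-1}$$
to be the value of $s_G$ at the point $G$. This is linear in $s$ and compatible with isomorphisms. If $s$ is the restriction of a theta function $t$ on $SL_r$-bundles, uniqueness gives $s_G(\ell)=t(G_\ell)$, hence $\tilde s(G)=t(G)$.

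**Lemma 2.4.**— *Let $s\in V$.*

*a) If $G$ is nodal and $S$ is any set of nodes of $G$, then $\ell\mapsto\tilde s(G_\ell)$ is a regular section of $\lambda^{-1}$ on $\Pi_S(G)$.*

*b) Let $G$ vary in an algebraic family of nodal bundles over a smooth variety $P$, with a fixed set of nodes. Suppose that $G_0$ and $G_1$ also form algebraic families. Then $\tilde s(G)$ is a regular section of $\lambda^{-1}$ on $P$.*

*Proof*: a) Since $\Pi_S(G)\subset\Pi(G)$, it suffices to show that $\tilde s(G_\ell)=s_G(\ell)$ for all $\ell\in\Pi(G)$. By (2.1), $\Pi(G_\ell)$ is the subvariety of $\Pi(G)$ obtained by fixing the isotropic coordinates of $\ell$. The resolutions of $G_\ell$ are the resolutions of $G$ lying in this subvariety. By uniqueness, $s_{G_\ell}$ is the restriction of $s_G$.

b) The $\Pi(G)$ form a fibre product $\Pi\to P$ of $\mathbf P^1$-bundles. The resolutions form a subscheme $\Gamma\subset\Pi$, finite and étale over $P$, which carries a family of $SO_r$-bundles. Restriction from $\Pi$ to $\Gamma$ gives a map between the direct images of $\lambda^{-1}$ on $P$. It is an isomorphism of vector bundles by (2.2). Thus the $s_G$ form a regular section on $\Pi$, and we pull it back by the section $P\to\Pi$ defined by $G$. ∎

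## 3. The rank 2 case

(3.1) We say that a divisor is *simple* if it is nonzero and all its multiplicities are $\pm1$. Fix a line bundle $\delta$ and a rational section $h$ of $\delta^{-2}$ with simple divisor. Let $\mathcal Q$ be the class of rank 2 quadratic bundles of determinant $\delta$ and discriminant $h$ which have type $\langle1,z^{\operatorname{ord}_xh}\rangle$ at every point $x$. We will parametrize $\mathcal Q$ by a Prym variety.

Let $\pi:\tilde C\to C$ be the smooth double covering obtained by adjoining a square root $w$ of $-h$. It is branched at the zeros and poles of $h$. After trivializing $\delta$ near $x$, the algebra $\pi_*\mathcal O_{\tilde C}$ is generated there by $w$ if $\operatorname{ord}_xh\ge0$, and by $zw$ if $\operatorname{ord}_xh=-1$.

Let $F$ be an oriented bundle of rank 2 and determinant $\delta$. The formula $q(v)=v\wedge wv$ matches the forms of discriminant $h$ on the generic fibre of $F$ with the $\mathbf C(\tilde C)$-module structures on that fibre. Indeed, in a local basis with $e_1\wedge e_2=1$,
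$$q=aX^2+2bXY+cY^2\quad\longleftrightarrow\quad w=\begin{pmatrix}-b&-c\\ a&b\end{pmatrix},\qquad w^2=b^2-ac.$$
So $F$ is stable under $\pi_*\mathcal O_{\tilde C}$ at $x$ if and only if $q$ (or $zq$, at a pole of $h$) has regular coefficients. Given the discriminant, this means that the type is $\langle1,z^{\operatorname{ord}_xh}\rangle$. Therefore the members of $\mathcal Q$ are the bundles $\pi_*M$, with an orientation, for $M$ in
$$P=\{M\in\operatorname{Pic}(\tilde C)\mid\det\pi_*M\cong\delta\}.$$
Two orientations of $\pi_*M$ give isomorphic members, through a homothety of $M$. The local types also show that $(\pi_*M)^\sharp=\pi_*(M(R))$, where $R$ is the divisor with $2R=\pi^*\operatorname{div}h$.

The variety $P$ is a fibre of the norm map, which is dual to $\pi^*$. Since $\pi$ is ramified, $\pi^*$ embeds $J$ in the Jacobian of $\tilde C$ ([M2], §3). So $P$ is a translate of the abelian subvariety complementary to $\pi^*J$.

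Finally, the orientations can be chosen algebraically on $P$. Take a Poincaré bundle $\mathcal P$ on $\tilde C\times P$ which is trivial on $\{y\}\times P$, for a ramification point $y$. The restriction of $\det\pi_*\mathcal P$ to $\{\pi(y)\}\times P$ is isomorphic to $\mathcal P^2|_{\{y\}\times P}$, hence is trivial. By the seesaw principle $\det\pi_*\mathcal P$ is the pull-back of $\delta$. Thus *$P$ carries a family of members of $\mathcal Q$ containing every isomorphism class.*

(3.2) Fix also a quadratic bundle $G'$ of rank $r-2$, determinant $\delta^{-1}$ and discriminant $h^{-1}$, which has type $\langle z^{-\operatorname{ord}_xh},1,\dots,1\rangle$ at every point $x$. Then $F\oplus G'$ is nodal for every $F\in\mathcal Q$. We identify $\lambda(F\oplus G')$ with $\lambda(F)$ by choosing a basis of $\lambda(G')$.

**Proposition 3.3.**— *For each $s\in V$ there is a theta function $t$ on the oriented bundles of rank $2$ and determinant $\delta$ such that*
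$$\tilde s(F\oplus G')=t(F)$$
*for every $F\in\mathcal Q$. The same equality holds for every rank $2$ quadratic bundle $F$ whose resolutions along its set of nodes belong to $\mathcal Q$.*

The point is that the right-hand side does not involve the quadratic form of $F$.

*Proof*: We first consider $F\in\mathcal Q$. If $\deg\delta$ is odd, the automorphism $(-1_F,1_{G'})$ preserves the form and the orientation, and acts on $\lambda$ by $(-1)^{\chi(F)}=-1$. So $\tilde s(F\oplus G')=0$, and we take $t=0$.

Suppose that $\deg\delta$ is even. The formula for $(\pi_*M)^\sharp$ shows that Lemma 2.4 b) applies to the family $\pi_*M\oplus G'$. Hence $M\mapsto\tilde s(\pi_*M\oplus G')$ is a regular section of $\lambda^{-1}$ on $P$. For $L$ of degree $g-1-\frac12\deg\delta$ we have
$$R\Gamma(C,\pi_*M\otimes L)=R\Gamma(\tilde C,M\otimes\pi^*L).$$
So $t_L|_P$ is the pull-back, by $M\mapsto M\otimes\pi^*L$, of an equation of the theta divisor of $\tilde C$. By Lemma 1.3 these sections span $H^0(P,\lambda^{-1})$. A suitable linear combination $t$ of the $t_L$ therefore satisfies the first assertion.

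Now let $F$ be as in the second assertion, with set of nodes $S$. On $\Pi_S(F)=\Pi_S(F\oplus G')$, both $\ell\mapsto t(F_\ell)$ and $\ell\mapsto\tilde s(F_\ell\oplus G')$ are regular sections of $\lambda^{-1}$, the latter by Lemma 2.4 a). They agree on the grid of resolutions, hence everywhere, and in particular at $F$. ∎

## 4. Diagonal bundles

(4.1) A *diagonal bundle* is a sum of line bundles $G=N_1\oplus\dots\oplus N_r$, oriented with determinant $\mathcal O_C$, together with a form $f_1\oplus\dots\oplus f_r$ such that:

- each $f_i$ is a rational section of $N_i^{-2}$, and $f_1\cdots f_r=1$;
- the divisors of $f_1,\dots,f_{r-1}$ are simple and have disjoint supports.

Such a bundle is nodal, and its form is determined by $(f_1,\dots,f_{r-1})$. Every line bundle has a rational section whose divisor is simple and avoids a given finite set: take a quotient of general sections of two very ample bundles. So every oriented sum $N_1\oplus\dots\oplus N_r$ of determinant $\mathcal O_C$ admits such a form.

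(4.2) *Construction of $\rho$.* Let $s\in V$, let $G$ be diagonal, and let $i<r$. Put
$$F=N_i\oplus N_r,\qquad G'=\bigoplus_{k\ne i,r}N_k,\qquad h=\prod_{k\ne i,r}f_k^{-1},$$
and give $F$ the orientation $\det F\cong(\det G')^{-1}$ induced by that of $G=F\oplus G'$. The divisor of $h$ is simple; it is nonzero because $r\ge3$. The nodes of $F$ are the zeros and poles of $f_i$, and its resolutions belong to $\mathcal Q$. Proposition 3.3 gives
$$\tilde s(G)=t(N_i\oplus N_r),$$
where *the theta function $t$ depends only on $s$ and on the pairs $(N_k,f_k)$ with $k\ne i,r$.* This has three consequences.

a) *The value $\tilde s(G)$ does not depend on the diagonal form.* The formula shows that it is unchanged when we replace one entry of $(f_1,\dots,f_{r-1})$, subject to (4.1). Given two such tuples, choose a third whose divisors avoid those of both. We can pass from either of the two to the third by replacing one entry at a time.

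b) *It is zero unless all the $N_i$ have degree $0$.* For $c\in\mathbf C^*$, the automorphism $(c,c^{-1})$ of the oriented bundle $N_i\oplus N_r$ acts on $\lambda$ by $c^{\deg N_i-\deg N_r}$. So $\tilde s(G)\ne0$ forces $\deg N_i=\deg N_r$ for every $i$, and these degrees add up to $0$.

c) *It defines a regular section $\rho(s)$ of $\lambda^{-1}$ on $A$.* By a) it has a well-defined value at each point of $A\cong J^{r-1}$. By the formula it is holomorphic in each of $N_1,\dots,N_{r-1}$ when the others are fixed. A separately holomorphic function is holomorphic (Hartogs), so $\rho(s)$ is holomorphic. It is algebraic since $A$ is projective.

By (2.3) the map $\rho$ is linear, and it takes the restriction of a theta function $t$ on $SL_r$-bundles to $t|_A$. To prove that it is injective we use the Gram–Schmidt process.

**Lemma 4.3.**— *Every $SO_r$-bundle $(E,q)$ has mutually orthogonal line subbundles $L_1,\dots,L_r$ such that the divisors $D_i$ of the forms $q|_{L_i}$ satisfy the following conditions: $D_1,\dots,D_{r-1}$ are reduced, nonzero and disjoint, and $D_r=D_1+\dots+D_{r-1}$.*

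*Proof*: Let $F$ be a bundle of rank $n\ge2$ with a regular form $q$ whose discriminant has a reduced divisor $B$. We will find a line subbundle $L$ such that the divisor $D$ of $q|_L$ is reduced, nonzero and disjoint from $B$, and such that the discriminant of $L^\perp$ has divisor $B+D$. Applying this $r-1$ times, starting from $F=E$ and $B=0$, proves the lemma.

Take $L$ of negative degree, so negative that the sections of $F\otimes L^{-1}$ generate its $1$-jets at every point. Let $v$ be a general section. At a point of $B$ the form $q$ has rank $n-1\geq 1$, so $q(v)$ does not vanish there. At a point $x\notin B$, write $v=v_0+zv_1+\cdots$ in an orthonormal frame. A multiple zero of $q(v)$ at $x$ means
$$v_0\cdot v_0=v_0\cdot v_1=0,$$
a condition of codimension $2$ since $n\geq2$. As $x$ moves on a curve, the divisor $D$ of $q(v)$ is reduced for general $v$. It has degree $-2\deg L>0$. In particular $v$ vanishes nowhere, and embeds $L$ as a subbundle of $F$.

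The pairing $F\to L^{-1}$ is surjective: off $D$ because $q(v)\ne0$, and on $D$ because $q$ is non-degenerate there. Hence $F/(L\oplus L^\perp)\cong L^{-1}/L\cong\mathcal O_D$. The discriminant of $L\oplus L^\perp$ therefore has divisor $B+2D$, and that of $L^\perp$ has divisor $B+D$. ∎

(4.4) *Injectivity of $\rho$.* Suppose $\rho(s)=0$. By (4.2), $\tilde s$ vanishes on every diagonal bundle. Let $E$ be an $SO_r$-bundle, and choose $L_1,\dots,L_r$ as in Lemma 4.3. Inside the generic fibre of $E$, consider
$$G=L_1\oplus\dots\oplus L_{r-1}\oplus L_r(D_r).$$
The discriminant of $\bigoplus L_i$ has divisor $2D_r$, so $\det\bigoplus L_i=(\det E)(-D_r)$ and $\det G=\det E$. Thus $G$ is a diagonal bundle. Its nodes are the points of $D_r$, and
$$G_0=\bigoplus L_i\ \subset\ E=E^\sharp\ \subset\ G_0^\sharp=\bigoplus L_i(D_i)=G_1.$$
Since $E/G_0$ has length one at each node, $E$ is a resolution of $G$.

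For $i<r$ and $x\in D_i$, the plane $W_x$ is the sum of the two lines $L_i(x)/L_i$ and $L_r(x)/L_r$. These pairs of lines define a second grid in $\Pi(G)$. Each bundle of this grid is a sum $\bigoplus L_i(D'_i)$ with $0\le D'_i\le D_i$, and the form on its $i$-th summand has divisor $D_i-2D'_i$. These bundles are therefore diagonal.

So the section $\ell\mapsto\tilde s(G_\ell)$ of Lemma 2.4 a) vanishes on a grid. By (2.2) it vanishes identically, and in particular $s(E)=\tilde s(E)=0$. As $E$ was arbitrary, $s=0$. This proves Proposition 1.5, and with it the Theorem. ∎
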